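\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SR}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Low-energy nodal solutions in the disk]{A short proof of symmetry and uniqueness for low-energy nodal solutions of the Lane--Emden equation in the disk}
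\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Zhao recently proved that, for large $p$, the low-energy nodal solutions of
\[
-\Delta u=|u|^{p-1}u\quad\text{in the unit disk},\qquad u=0\quad\text{on its boundary},
\]
form one orbit under rotations, are odd across a diameter, have Morse index two and are nondegenerate modulo rotations. We give a short proof of all these statements. Given two solutions, we translate and dilate one of them near each peak so that it has the same value and gradient there as the other. One weighted estimate then reduces both uniqueness and nondegeneracy to an explicit question about harmonic functions with two poles. The symmetries follow from uniqueness. The proof needs no rotating planes, eigenvalue expansions, finite-dimensional reduction or degree theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
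Let $B$ be the unit disk in $\R^2=\CC$ and let $p>1$. We consider the problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\end{equation}
and measure the energy of a solution by
\[
E_p(u)=p\int_B|u|^{p+1}.
\]
A nodal (that is, sign-changing) solution has \emph{least energy} if it minimizes $E_p$ among nodal solutions. A family of nodal solutions has \emph{low energy} if $E_p(u_p)\to16\pi e$ as $p\to\infty$.

Esposito, Musso and Pistoia \cite{EMP} built low-energy families with one positive and one negative peak, and conjectured that their solutions have least energy. The work of Grossi, Grumiau and Pacella \cite{GGP}, completed by Chen, Cheng and Zhao \cite{CCZ1,CCZ2}, shows that every low-energy family has this two-peak shape. For the disk, Chen, Li and Zhao \cite{CLZ} have now proved uniqueness up to rotations, and with it the conjecture.

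The proof in \cite{CLZ} obtains a symmetry axis by rotating planes. It then expands the eigenvalues of the linearized problem to exponentially small order, and counts the solutions by a Leray--Schauder degree, which is computed by a finite-dimensional reduction. The last two steps adapt the method of Ianni, Luo and Yan \cite{ILY} for positive solutions.

There is a reason for this indirect route. The usual way to prove local uniqueness is to blow up the normalized difference of two solutions, as in \cite{BJLY,GILY,WZ}. This requires knowing in advance that their peaks are much closer to each other than the width of a peak, which here is of order $e^{-p/4}$. As explained in \cite{ILY}, such precision is hard to obtain when there are several peaks. The purpose of this paper is to show that two solutions can be compared directly without it.

\subsection{Setting and Main Results}
We work with the class of solutions used in \cite{CLZ}, where it is denoted by $\mathcal E_p\cap\mathcal C_p$:
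\begin{equation}\label{class}
\SR_p=\Big\{u\in H_0^1(B)\text{ solving \eqref{LE}}:\ 0<16\pi e-E_p(u)<48\pi e\,\frac{\log p}{p}\Big\}.
\end{equation}
The following two statements are Theorems 1.1 and 1.2 of \cite{CLZ}.

\begin{theorem}[Symmetry]\label{thm-sym}
If $p$ is sufficiently large, each $u\in\SR_p$ attains its maximum at exactly one point and its minimum at exactly one point, and these two points lie on a line through the origin. The function $u$ is even across this line and odd across the diameter perpendicular to it. That diameter is the whole zero set of $u$ in $B$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm-uniq}
If $p$ is sufficiently large, $\SR_p$ consists of exactly one orbit under rotations about the origin. Each $u\in\SR_p$ has Morse index two in $H_0^1(B)$, and the solutions of
\begin{equation}\label{lin}
-\Delta\phi=p|u|^{p-1}\phi\quad\text{in }B,\qquad\phi=0\quad\text{on }\partial B,
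\end{equation}
form the line spanned by the angular derivative $\partial_\theta u$.
\end{theorem}

Here is the idea of the proof. The equation is invariant under translations and dilations. Given two solutions $u$ and $\tilde u$, we use these three parameters, separately at each peak, to move the peak of $\tilde u$ exactly onto that of $u$ and to give it the same height. The difference $w$ between $u$ and the moved copy solves a linear equation, and it vanishes at the peak together with its gradient. This excludes the three bounded solutions of the linearized Liouville equation, and gives the uniform estimate $|w|\le C\,\mathrm{dist}^{3/2}\max|w|$ near the peak (Lemma~\ref{lem-local}). So, up to this error, $u-\tilde u$ is just the effect of the translation and dilation. After normalization it converges to a harmonic function whose pole, constant term and linear term are prescribed at both peaks. A short computation shows that only a rotation fits these data (Lemma~\ref{lem-limit}).

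The same argument applies to \eqref{lin}. Symmetry follows because reflections of a solution are solutions. The Morse index is two because, by uniqueness, the solution has least energy. The proof also gives the following statement, which contains the conjecture of \cite{EMP} for the disk, as proved in \cite{CLZ}.

\begin{corollary}[Least-energy nodal solutions]\label{cor}
There is $\delta>0$ such that, for all large $p$, the following three sets coincide: the class $\SR_p$, the set of least-energy nodal solutions of \eqref{LE}, and the set of solutions with $|E_p(u)-16\pi e|<\delta$.
\end{corollary}

Two of our tools have precedents. Fitting a translate and dilate of one solution to the value and gradient of another is used by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}, who credit G\'alvez and Mira for their comparison. They do this for positive solutions with $p$ fixed, and conclude by a winding number argument. Lemma~\ref{lem-local} is a variant of the weighted estimates and Fourier analysis for the linearized Liouville operator developed by Baraket and Pacard \cite{BP} and by Chen and Lin \cite{CL}. Our contribution is to combine these two tools at the peaks. The only facts about \eqref{LE} that we quote are Theorems~\ref{thmA} and~\ref{thmB} below. Both are also used or recalled in \cite{CLZ}, and no result of that paper is used here.

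\medskip
\noindent{\bf Outline.}
Section~\ref{sec2} collects the known facts and derives the size of the peaks. Section~\ref{sec3} contains the linear analysis. Section~\ref{sec4} applies it to prove the theorems.

\medskip
\noindent{\bf Notation.}
Points and vectors are complex numbers, and $X\cdot Y=\re(X\bar Y)$. The disk with center $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. We work with sequences $p=p_n\to\infty$ and usually omit the index $n$. Constants $C$ may depend on the sequence but not on $n$. The index $j$ takes the values $1,2$, and $\sigma_1=1$, $\sigma_2=-1$.

\section{Basic results}\label{sec2}

\subsection{Critical points of the Kirchhoff--Routh function}
The Green function of $B$ is
\[
G(z,\zeta)=\frac1{2\pi}\log\Big|\frac{1-z\bar\zeta}{z-\zeta}\Big|=-\frac1{2\pi}\log|z-\zeta|+H(z,\zeta).
\]
For distinct $\xi_1,\xi_2\in B$ put $\Psi(\xi_1,\xi_2)=2G(\xi_1,\xi_2)-H(\xi_1,\xi_1)-H(\xi_2,\xi_2)$. Let $a=\sqrt{\sqrt5-2}$, which is the root in $(0,1)$ of
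\begin{equation}\label{a}
1-a^4=4a^2.
\end{equation}
The next fact is known (see \cite[Section 2]{CLZ}); we include a proof.

\begin{lemma}\label{lem-crit}
Every critical point of $\Psi$ is a rotation of $(a,-a)$.
\end{lemma}

\begin{proof}
The equations $\partial_{\xi_1}\Psi=\partial_{\xi_2}\Psi=0$ read
\[
\bar\xi_1(\xi_1-\xi_2)(1-\xi_1\bar\xi_2)=(1-|\xi_1|^2)(1-|\xi_2|^2)=\bar\xi_2(\xi_2-\xi_1)(1-\xi_2\bar\xi_1).
\]
Taking moduli gives $|\xi_1|=|\xi_2|=s>0$. Write $\xi_2=\omega\xi_1$ with $|\omega|=1$ and $\omega\ne1$. Then $s^2(1-\omega)(1-s^2\bar\omega)=(1-s^2)^2$. The imaginary part gives $\im\omega=0$, so $\omega=-1$. The equation becomes $1-s^4=4s^2$.
\end{proof}

\subsection{Known results}
Let $U(y)=-2\log(1+|y|^2/8)$, so that $\int e^U=8\pi$ and $\int Ue^U=-16\pi$. If $z_1$ is a maximum point and $z_2$ a minimum point of a nodal solution $u$, we set
\[
M_j=|u(z_j)|,\qquad \ve_j=(pM_j^{p-1})^{-1/2},\qquad Z_j(y)=\frac{u(z_j+\ve_jy)}{u(z_j)}.
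\]
Maxima and minima are always global. The following description of concentration goes back to \cite{GGP,CCZ1}. For the form stated here, see \cite[Theorem A, Section 2, Lemma 3.1 and Corollary 3.4]{CCZ2}.

\begin{theoremA}\label{thmA}
Consider a sequence of nodal solutions $u$ of \eqref{LE} with $p\to\infty$ and $E_p(u)\to16\pi e$, and any choice of $z_1,z_2$. Along a subsequence, the following hold.
\begin{itemize}
\item[(P1)] $M_j\to\sqrt e$ and $z_j\to\xi_j\in B$, where $\xi_1\neq\xi_2$ and $\nabla\Psi(\xi_1,\xi_2)=0$. Moreover,
\[
pu\to8\pi\sqrt e\,\big(G(\cdot,\xi_1)-G(\cdot,\xi_2)\big)\quad\text{in }C^2_\loc(\overline B\setminus\{\xi_1,\xi_2\}).
\]
\item[(P2)] $p(Z_j-1)\to U$ in $C^2_\loc(\R^2)$.
\item[(P3)] There is $\rho>0$ such that $0<Z_j(y)\le1$ and $Z_j(y)^p\le C(1+|y|)^{-7/2}$ for $|y|\le\rho/\ve_j$.
\end{itemize}
\end{theoremA}

\begin{theoremA}\label{thmB}\leavevmode
\begin{itemize}
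\item[(1)] For each $p>1$, least-energy nodal solutions exist. They have exactly two nodal domains and Morse index two \cite{CCN,BW}. Their energy $E_p$ tends to $16\pi e$ as $p\to\infty$ \cite[Theorem 1]{GGP}.
\item[(2)] The positive solution of \eqref{LE} is unique \cite{GNN}. Its energy $E_p$ tends to $8\pi e$ as $p\to\infty$ \cite{RW}.
\end{itemize}
\end{theoremA}

A \emph{marked solution} is a triple $(u,z_1,z_2)$, where $u$ is a nodal solution, $z_1$ is a maximum point lying in the real interval $[0,1)$, and $z_2$ is a minimum point. Any nodal solution can be marked after a rotation. A sequence of marked solutions is \emph{concentrating} if $p\to\infty$ and (P1)--(P3) hold along the whole sequence.

For a concentrating sequence, Lemma~\ref{lem-crit} gives $\xi_1=a$ and $\xi_2=-a$. We keep these values from now on. With $\kappa=p/(4\sqrt e)$, property (P1) becomes
\begin{equation}\label{outer}
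\kappa u\to V(z):=\log\Big|\frac{(1-az)(z+a)}{(z-a)(1+az)}\Big|\quad\text{in }C^2_\loc(\overline B\setminus\{\pm a\}).
\end{equation}
For $p\ge7$, (P3) implies
\begin{equation}\label{decay}
Z_j(y)^{p-1}\le C(1+|y|)^{-3}\qquad\text{for }|y|\le\rho/\ve_j.
\end{equation}
We fix $0<r\le\min\{\rho/2,1/10\}$ and write $D_j=B_r(z_j)$. Note that $\ve_j$ is exponentially small in $p$, and that $|u|\le C/p$ outside $D_1\cup D_2$.

\subsection{The scale and the energy}
Sharper versions of the next lemma are proved in \cite{CCZ2} by expanding the profile to higher order. What we need follows directly from Theorem~\ref{thmA}.

\begin{lemma}\label{lem-scale}
There is an absolute constant $\gamma$ such that every concentrating sequence satisfies
\[
\log\frac1{\ve_j}=\frac p4+\gamma+o(1),\qquad 16\pi e-E_p(u)=32\pi e\,\frac{\log p}{p}+O\Big(\frac1p\Big).
\]
\end{lemma}

\begin{proof}
Fix $j$, drop it from $M_j,\ve_j,Z_j,D_j$, and let $v=\sigma_ju$, which is positive in $D$. Define
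\[
m=\frac1{2\pi}\int_{B_{r/\ve}}Z^p=\frac{p}{2\pi M}\int_Dv^p,\qquad
m'=\frac1{2\pi}\int_{B_{r/\ve}}Z^{p+1}=\frac{p}{2\pi M^2}\int_Dv^{p+1}.
\]
By (P3), $0\le p(1-Z)Z^p\le Z^p\log Z^{-p}\le C(1+|y|)^{-3}$. Dominated convergence therefore gives
\begin{equation}\label{m}
m\to4,\qquad p(m'-m)\to\frac1{2\pi}\int Ue^U=-8.
\end{equation}
For $z\in D$, Green's formula reads
\begin{equation}\label{green}
v(z)=-\frac1{2\pi}\int_D\log|z-\zeta|\,v(\zeta)^p\rd\zeta+k(z),
\end{equation}
where
\[
k(z)=\int_DH(z,\zeta)v^p\rd\zeta+\int_{B\setminus D}G(z,\zeta)|v|^{p-1}v\rd\zeta.
\]
The measures $p|u|^p\rd\zeta$ on $D_1$ and $D_2$ converge to point masses $8\pi\sqrt e$ at $a$ and $-a$, and $|u|^p\le(C/p)^p$ elsewhere. Hence $|\nabla k|\le C$ in $D$, and $pk(z_j)/M\to8\pi\big(H(a,a)-G(a,-a)\big)$.

Apply $v(z)^p\,(z-z_j)\cdot\nabla$ to \eqref{green} and integrate over $D$. On the left, integrate by parts. On the right, symmetrize the double integral in $z$ and $\zeta$, and use $\int_D|z-z_j|v^p=O(\ve)$. This gives the Pohozaev relation
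\[
\frac2{p+1}\int_Dv^{p+1}=\frac1{4\pi}\Big(\int_Dv^p\Big)^2+O(\ve)+O\big((C/p)^p\big).
\]
Thus $m^2=4m'p/(p+1)+o(1/p)$. By \eqref{m}, it follows that $m=4-12/p+o(1/p)$.

Next evaluate \eqref{green} at $z_j$ and multiply by $p/M$:
\[
p=m\log\frac1\ve-\frac1{2\pi}\int_{B_{r/\ve}}Z^p\log|y|\rd y+\frac{pk(z_j)}M .
\]
The last two terms converge to absolute constants. Dividing by $m$ proves the first claim.

Since $(p-1)\log M=2\log(1/\ve)-\log p$, we now have $M^2=e\,(1-2p^{-1}\log p)+O(1/p)$. The disk $D$ contributes $2\pi M^2m'$ to $E_p(u)$, and $m'=4+O(1/p)$. Adding the two disks proves the second claim.
\end{proof}

\section{Linear analysis}\label{sec3}

\subsection{An estimate near a peak}

\begin{lemma}\label{lem-local}
Let $r>0$ and $\ve_n\to0^+$. Let $c_n\in C(\overline{B_r})$ satisfy
\begin{equation}\label{pot}
|c_n(z)|\le\frac{C\ve_n}{(\ve_n+|z|)^3},\qquad \ve_n^2c_n(\ve_ny)\to e^{U(y)}\quad\text{locally uniformly in }\R^2.
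\end{equation}
Suppose that $w_n\in C^2(\overline{B_r})$ and
\[
-\Delta w_n=c_nw_n,\qquad w_n(0)=0,\qquad\nabla w_n(0)=0.
\]
Then there is a constant $C'$ such that, for all large $n$,
\[
|w_n(z)|\le C'|z|^{3/2}\max_{\partial B_r}|w_n|\qquad\text{in }B_r.
\]
\end{lemma}

\begin{proof}
Each $w_n$ is $O(|z|^2)$ at the origin. So, unless $w_n\equiv0$, the quotient $|w_n(z)|/|z|^{3/2}$ attains its maximum at a point of modulus $s_n\in(0,r]$. If the lemma fails, we can pass to a subsequence and normalize so that this maximum is $1$ and $\max_{\partial B_r}|w_n|\to0$. Then $|\Delta w_n|\le C\ve_n|z|^{-3/2}$, which tends to zero in $L^{5/4}(B_r)$. Hence $w_n\to0$ uniformly, and therefore $s_n\to0$.

The functions $f_n(y)=s_n^{-3/2}w_n(s_ny)$ satisfy $|f_n(y)|\le|y|^{3/2}$, with equality at a point of the unit circle, and
\[
-\Delta f_n=s_n^2c_n(s_ny)f_n .
\]
We may assume that $s_n/\ve_n\to\tau\in[0,\infty]$. By \eqref{pot}, the coefficient $s_n^2c_n(s_ny)$ converges locally uniformly in $\CC\setminus\{0\}$. Its limit $W$ is $\tau^2e^{U(\tau y)}$ if $0<\tau<\infty$, and is zero otherwise. By elliptic estimates, a subsequence of $f_n$ converges locally uniformly to a solution of
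\[
-\Delta f=Wf\quad\text{in }\CC\setminus\{0\},\qquad|f(y)|\le|y|^{3/2},\qquad f\not\equiv0.
\]

Write $y=\ell e^{t+i\theta}$, where $\ell=\sqrt8/\tau$ if $0<\tau<\infty$ and $\ell=1$ otherwise. Then $q(t)=|y|^2W(y)$ equals $2\sech^2t$ or $0$. The Fourier coefficient $g(t)$ of $f$ at frequency $\pm k$ in $\theta$ satisfies
\[
g''+qg=k^2g,\qquad|g(t)|\le Ce^{3t/2}\quad\text{for all }t\in\R.
\]
This equation has the following fundamental systems.
\[
\begin{array}{c|c|c}
 & q=0 & q=2\sech^2t\\ \hline
k=0 & 1,\quad t & \tanh t,\quad t\tanh t-1\\
k=1 & e^t,\quad e^{-t} & \sech t,\quad\sinh t+t\sech t\\
k\ge2 & e^{kt},\quad e^{-kt} & (k-\tanh t)e^{kt},\quad(k+\tanh t)e^{-kt}
\end{array}
\]
As $t\to-\infty$, the two solutions have sizes $1$ and $|t|$ if $k=0$, and $e^t$ and $e^{-t}$ if $k=1$. No nontrivial combination of them is $O(e^{3t/2})$. If $k\ge2$, the bound at $-\infty$ excludes the second solution, and the bound at $+\infty$ then excludes the first. All Fourier coefficients vanish, which contradicts $f\not\equiv0$.
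\end{proof}

\subsection{The limit problem}
For $\alpha\in\CC$ and $\beta\in\R$, define
\[
V_j[\alpha,\beta](z)=\big(\alpha+\beta(z-\xi_j)\big)\cdot\nabla V(z).
\]
This is the first variation of $V$ under a translation and a dilation centered at $\xi_j$.

\begin{lemma}\label{lem-limit}
Let $h\in C(\overline B\setminus\{\pm a\})$ be harmonic in $B\setminus\{\pm a\}$ and zero on $\partial B$. Suppose that, for $j=1,2$,
\begin{equation}\label{match}
h(z)=V_j[\alpha_j,\beta_j](z)+O(|z-\xi_j|^{3/2})\qquad\text{as }z\to\xi_j,
\end{equation}
and that $\alpha_1$ is real. Then $h\equiv0$ and $\alpha_j=\beta_j=0$ for $j=1,2$.
\end{lemma}

\begin{proof}
For any vector $X$ we have $X\cdot\nabla V=\re(XF)$, where
\[
F(z)=2\partial_zV=-\frac1{z-a}+\frac1{z+a}-\frac a{1-az}-\frac a{1+az}.
\]
Set
\[
A=\frac1{4a^2},\qquad P=\frac1{(1-a^2)^2},\qquad Q=\frac1{(1+a^2)^2},\qquad b=-A-a^2(P-Q).
\]
Note that $P>Q$ and $A>Q$. The constant term of $F$ at $a$ is $\frac1{2a}-\frac{2a}{1-a^4}$, which vanishes by \eqref{a}. Since $F$ is even,
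\[
\sigma_jF(z)=-\frac1{z-\xi_j}+b(z-\xi_j)+O(|z-\xi_j|^2).
\]
So \eqref{match} says that
\begin{equation}\label{jet}
\sigma_jh(z)=\re\Big(-\frac{\alpha_j}{z-\xi_j}-\beta_j+b\alpha_j(z-\xi_j)\Big)+O(|z-\xi_j|^{3/2}).
\end{equation}
The poles determine $h$:
\begin{equation}\label{h}
h(z)=\sum_{j=1}^2\sigma_j\re\Big(\frac{\bar\alpha_jz}{1-\xi_jz}-\frac{\alpha_j}{z-\xi_j}\Big).
\end{equation}
Indeed, both sides vanish on $\partial B$, and their difference is bounded and harmonic in $B\setminus\{\pm a\}$.

Comparing the linear terms of \eqref{jet} and \eqref{h} at the two poles, we get
\begin{equation}\label{system}
P\bar\alpha_1-b\alpha_1=A\alpha_2+Q\bar\alpha_2,\qquad P\bar\alpha_2-b\alpha_2=A\alpha_1+Q\bar\alpha_1.
\end{equation}
The real parts are $(P-b)\re\alpha_1=(A+Q)\re\alpha_2$ and the same equation with the indices exchanged. Since $P-b>P+A>A+Q>0$, both real parts vanish. In particular $\alpha_1=0$. The first equation in \eqref{system} now reads $(A-Q)\im\alpha_2=0$, so $\alpha_2=0$. Then $h\equiv0$ by \eqref{h}, and $\beta_j=0$ by \eqref{jet}.
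\end{proof}

\subsection{A vanishing criterion}
We combine the two lemmas in a form that covers both the difference of two solutions and a solution of \eqref{lin}.

\begin{proposition}\label{prop-van}
Fix a concentrating sequence. Suppose that for each of its terms we are given $\phi\in C^2(\overline B)$, $w_j\in C^2(\overline{D_j})$, $\alpha_j\in\CC$ and $\beta_j\in\R$, with $\alpha_1$ real, such that the following hold.
\begin{itemize}
\item[(i)] $-\Delta\phi=c\phi$ in $B$ and $\phi=0$ on $\partial B$, where $c\in C(\overline B)$ and $c\to0$ locally uniformly in $\overline B\setminus\{\pm a\}$.
\item[(ii)] The functions $w_j(z_j+\cdot)$ satisfy the hypotheses of Lemma~\ref{lem-local} with the scales $\ve_j$.
\item[(iii)] For every $s>0$, uniformly on $\overline{D_j}\setminus B_s(\xi_j)$,
\[
\phi-w_j=V_j[\alpha_j,\beta_j]+o(1)\big(|\alpha_j|+|\beta_j|\big).
\]
\end{itemize}
Then, for all large $n$, we have $\phi\equiv0$ and $\alpha_j=\beta_j=0$ for $j=1,2$.
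\end{proposition}

\begin{proof}
Let $K=\overline B\setminus\big(B_{r/2}(a)\cup B_{r/2}(-a)\big)$ and
\[
N=\max_K|\phi|+\sum_{j=1}^2\big(|\alpha_j|+|\beta_j|\big).
\]
By unique continuation, it suffices to show that $N=0$ for large $n$. Suppose that $N>0$ along a subsequence. The hypotheses are preserved when $\phi,w_j,\alpha_j,\beta_j$ are divided by $N$. So we may assume that $N=1$, and that $\alpha_j\to\alpha_j^*$ and $\beta_j\to\beta_j^*$.

For large $n$ we have $\partial D_j\subset K$, so (iii) shows that $w_j$ is bounded on $\partial D_j$. Lemma~\ref{lem-local} then gives
\begin{equation}\label{wj}
|w_j(z)|\le C|z-z_j|^{3/2}\qquad\text{in }D_j.
\end{equation}
Using (iii) again, we see that $\phi$ is bounded on compact subsets of $\overline B\setminus\{\pm a\}$. By (i) and elliptic estimates, a subsequence converges uniformly on such sets to a harmonic function $h$ that vanishes on $\partial B$. In the limit, (iii) and \eqref{wj} give \eqref{match} with the parameters $\alpha_j^*,\beta_j^*$, and $\alpha_1^*$ is real. By Lemma~\ref{lem-limit}, $h$ and all these parameters vanish. This contradicts $N=1$.
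\end{proof}

\section{Uniqueness, nondegeneracy and symmetry}\label{sec4}

\begin{proposition}\label{prop-uniq}
Let $(u,z_1,z_2)$ and $(\tilde u,\tilde z_1,\tilde z_2)$ be concentrating sequences with the same exponents. Then $(u,z_1,z_2)=(\tilde u,\tilde z_1,\tilde z_2)$ for all large $n$.
\end{proposition}

\begin{proof}
Tildes refer to the second sequence, and we use the same $\rho$ and $r$ for both. By Lemma~\ref{lem-scale}, $\lambda_j=\tilde\ve_j/\ve_j\to1$. The function
\[
v_j(z)=\lambda_j^{2/(p-1)}\,\tilde u\big(\tilde z_j+\lambda_j(z-z_j)\big)
\]
solves $-\Delta v_j=|v_j|^{p-1}v_j$ near $\overline{D_j}$. Since $\lambda_j^{2/(p-1)}=M_j/\tilde M_j$, it satisfies
\begin{equation}\label{fit}
v_j(z_j+\ve_jy)=u(z_j)\tilde Z_j(y).
\end{equation}
We apply Proposition~\ref{prop-van} with
\[
\phi=\kappa(u-\tilde u),\qquad w_j=\kappa(u-v_j),\qquad\alpha_j=\tilde z_j-z_j,\qquad\beta_j=\lambda_j-1.
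\]
The number $\alpha_1$ is real because both solutions are marked.

Condition (i) holds with $c=p\int_0^1|tu+(1-t)\tilde u|^{p-1}\rd t$, by \eqref{outer}.

For (ii), note that $w_j(z_j)=0$ and $\nabla w_j(z_j)=0$ by \eqref{fit}. Moreover $-\Delta w_j=c_jw_j$, where
\[
\ve_j^2c_j(z_j+\ve_jy)=\int_0^1\big(tZ_j(y)+(1-t)\tilde Z_j(y)\big)^{p-1}\rd t.
\]
As $r/\ve_j\le\rho/\tilde\ve_j$ for large $n$, the conditions \eqref{pot} follow from (P2) and \eqref{decay}.

For (iii), write
\[
(\phi-w_j)(z)=(1+\beta_j)^{2/(p-1)}\,\kappa\tilde u\big(z+\alpha_j+\beta_j(z-z_j)\big)-\kappa\tilde u(z).
\]
Here $\alpha_j,\beta_j\to0$, $z_j\to\xi_j$ and $(1+\beta_j)^{2/(p-1)}=1+O(|\beta_j|/p)$. Since $\kappa\tilde u\to V$ in $C^1$ away from $\pm a$, the mean value theorem gives (iii).

We conclude that $\phi\equiv0$ and $\alpha_1=\alpha_2=0$ for large $n$.
\end{proof}

\begin{proposition}\label{prop-nondeg}
Let $(u,z_1,z_2)$ be a concentrating sequence. For all large $n$, the solutions of \eqref{lin} form the line spanned by $\partial_\theta u$.
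\end{proposition}

\begin{proof}
Differentiating the translations and dilations of $u$, we see that
\[
\psi_j[\alpha,\beta]=\kappa\Big(\big(\alpha+\beta(z-z_j)\big)\cdot\nabla u+\frac{2\beta}{p-1}u\Big)
\]
solves $-\Delta\psi=p|u|^{p-1}\psi$. Its value at $z_j$ is $2\kappa\beta u(z_j)/(p-1)$, and its gradient there is $\kappa D^2u(z_j)\alpha$. The Hessian $D^2u(z_j)$ is invertible for large $n$, by (P2). Hence each solution $\phi$ of \eqref{lin} determines unique $\alpha_j,\beta_j$, depending linearly on $\phi$, such that
\[
w_j=\phi-\psi_j[\alpha_j,\beta_j]
\]
vanishes at $z_j$ together with its gradient.

The function $\kappa\partial_\theta u=\kappa\,(iz)\cdot\nabla u$ solves \eqref{lin}, and for it $\alpha_1=iz_1$, which is nonzero and purely imaginary. In particular $\partial_\theta u\not\equiv0$. If the proposition fails along a subsequence, we can subtract a multiple of $\partial_\theta u$ from another solution and obtain solutions $\phi\not\equiv0$ with $\alpha_1$ real. All the equations involved have the potential $p|u|^{p-1}$, so (i) and (iii) follow from \eqref{outer}, and (ii) follows from (P2) and \eqref{decay}. Proposition~\ref{prop-van} gives $\phi\equiv0$ for large $n$, a contradiction.
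\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uniq} and Corollary~\ref{cor}]
Let $\SR_p(\delta)$ be the set of solutions with $|E_p(u)-16\pi e|<\delta$. By Theorem~\ref{thmB}(2), its elements are nodal when $\delta\le1$ and $p$ is large. We claim that there are $\delta\in(0,1]$ and $p_0$ such that, for $p>p_0$,
\begin{itemize}
\item[(a)] there is at most one marked solution $(u,z_1,z_2)$ with $u\in\SR_p(\delta)$;
\item[(b)] for each $u\in\SR_p(\delta)$, the solutions of \eqref{lin} form the line spanned by $\partial_\theta u$;
\item[(c)] $\SR_p(\delta)\subset\SR_p$.
\end{itemize}
Otherwise, taking $\delta=1/n$, we find exponents $p_n\to\infty$ at which one of these statements fails. Statements (b) and (c) are invariant under rotations, so in each case the counterexamples can be marked. By Theorem~\ref{thmA}, they are concentrating along a subsequence. This contradicts Proposition~\ref{prop-uniq}, Proposition~\ref{prop-nondeg} or Lemma~\ref{lem-scale}, respectively.

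For large $p$, the inclusion $\SR_p\subset\SR_p(\delta)$ is clear from \eqref{class}, so the two sets are equal. By (a), this set contains at most one orbit. By Theorem~\ref{thmB}(1), it contains the least-energy nodal solutions. It is therefore exactly one orbit, consisting of the least-energy nodal solutions, and these have Morse index two. Together with (b), this proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
Let $p$ be large and $u\in\SR_p$. Rotate $u$ so that it has a marking $(u,z_1,z_2)$. The class $\SR_p$ is invariant under reflections and under $u\mapsto-u$, and we apply (a) repeatedly.

A second minimum point would give a second marking, so the minimum point is unique. Applying this conclusion to $-u$ shows that the maximum point is unique.

The triple $\big(u(\bar z),z_1,\bar z_2\big)$ is marked. Hence $u(\bar z)=u(z)$ and $z_2$ is real. If $z_2\ge0$, then $(-u,z_2,z_1)$ would be marked, giving $u=-u$. So $z_2<0$, and the triple $\big({-u(-z)},-z_2,-z_1\big)$ is marked. Hence $u(-z)=-u(z)$ and $z_1=-z_2>0$. Combining the two symmetries, we obtain
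\[
u(-\bar z)=-u(z).
\]
Thus $u$ is even across the real axis and odd across the imaginary axis.

Finally, $u$ has exactly two nodal domains, by Corollary~\ref{cor} and Theorem~\ref{thmB}(1). By oddness, each of the half-disks $B\cap\{\pm\re z>0\}$ contains exactly one of them. Therefore $u\ge0$ in the right half-disk, which contains $z_1$, and $u>0$ there by the strong maximum principle. The zero set of $u$ in $B$ is thus the vertical diameter.
\end{proof}

\end{document}
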